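\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{tikz}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand\C{\mathscr{C}}
\newcommand\SA{\mathscr{S}}
\newcommand\FS{\mathfrak{F}_S}
\newcommand\D{\mathcal{D}}
\newcommand\Irr{\mathrm{Irr}}
\newcommand\osig{\overline{\sigma}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Fourier duality of quons by folding a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's Fourier duality: for a modular tensor category, a quarter turn of the discs of a surface tangle acts on its partition function as the $S$ matrix.
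The difficulty is to compare the two shadings of a picture.
We fold the sphere to a right angle and show that both shadings compute the same ribbon graph.
The argument uses neither handle slides nor invariants of 3-manifolds, and modularity enters through one scalar identity.
It covers every genus, and it yields the duality of planar graphs, the $6j$-symbol self-duality and the Verlinde formula.
\end{abstract}

\maketitle

\section{Introduction}

In the quon language, states and transformations are pictures drawn on surfaces in 3-space \cite{LWJ}.
Liu attached to a unitary modular tensor category (MTC) $\C$ a partition function $Z$ on such pictures, called surface tangles.
His main theorem \cite[Theorem 6.1]{Liu} says that
\begin{equation}\label{Equ:main}
Z(\vec{\FS}\,T)=\vec{S}\,Z(T).
\end{equation}
Here $T$ is a tangle of any genus whose discs are outputs with four boundary points, $\vec{\FS}$ turns every disc by $90^\circ$, and $\vec S$ is a tensor power of the $S$ matrix.
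This gives an identity for each pair of dual graphs. The tetrahedron gives the self-duality of $6j$-symbols, and the cycle gives the Verlinde formula.

A picture with a checkerboard shading is evaluated by a state sum that does not involve the braiding.
A quarter turn exchanges shaded and unshaded intervals, so the real task is to compare the state sums of the two shadings.
Liu takes this comparison from the modular self-duality theorem of Liu and Xu \cite{LiuXu}, which rests on a series of lemmas about elementary tangles and a generalized killing relation.
Liu and Ruan recently gave a second proof of the self-duality \cite{LiuRuan}. They factor the Fourier transform into braiding operators, using the handle slide, cutting and twist properties of the Kirby colour.
Both papers treat $m$-interval subfactors for all $m$, whereas \eqref{Equ:main} concerns only $m=2$.
For quantum $SU(2)$, the identity for planar graphs goes back to Barrett \cite{Bar}. It was proved with chain-mail links by Barrett, Garc\'{\i}a-Islas and Faria Martins \cite{BGM}; see also \cite[\S4]{Bel}.

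In this paper we make the comparison in one step.
Suppose that the discs of a picture are strung along a single closed curve.
Fold the sphere to a right angle along that curve, and double the contents of each disc across the crease.
The result is a ribbon graph $L$ that does not depend on a shading.
One change of basis and one isotopy show that (Lemma \ref{Lem:fold})
\[
\text{state sum of one shading}\;=\;\delta\,\langle L\rangle\;=\;\text{state sum of the other shading},
\]
where $\delta^2$ is the global dimension.
Any connected picture takes this form after we insert some discs that do not change its value.
This proves the self-duality for all tangles at once. The invertibility of the Fourier transform is a consequence, and needs no separate calculation.

We assume only the ribbon graph calculus, the basic properties of $S$, and the standard shaded planar algebra of the quantum double. They are stated in \S\ref{Sec:JW}.
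No theorem of \cite{Liu,LiuXu,LiuRuan} is used, and $\C$ need not be unitary.

Several ingredients come from earlier work.
The Fourier transform of \S\ref{Sec:cages} is the one defined by Liu and Xu.
The extension to surfaces in \S\ref{Sec:surface}, and the formal step from self-duality to \eqref{Equ:main}, are due to Liu. We prove the extension again by the usual surgery argument for discs in a handlebody.
The folded picture is a model of the double cover of $S^3$ branched over an unknot, and double covers were used for permutation extensions by Barmeier and Schweigert \cite{BS}.
Smoothing a diagram to a single curve is a classical device \cite{Kau}.
Our contribution is the argument of \S\ref{Sec:self-duality}.

\section{Surface algebras}\label{Sec:surface}

A \emph{box} is an oriented disc with finitely many marked points on its boundary. The arcs between consecutive points are its \emph{intervals}.
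A \emph{diagram} on an oriented surface consists of disjoint boxes and disjoint strings. Each string is closed or joins two marked points, and each marked point is the end of one string.

A spherical planar algebra \cite{Jon} gives a finite dimensional space $\SA(b)$ for each box $b$, and a value $z$ for each diagram on the sphere whose boxes are labelled by vectors.
The value is multilinear and invariant under isotopy.
The part of a diagram inside a disc can be replaced, without changing $z$, by one box whose label depends only on that part.
The planar algebra is \emph{non-degenerate} if two boxes joined by parallel strings define a perfect pairing $B$. For dual bases $e_k$, $e^k$ we then have
\begin{equation}\label{Equ:cut}
B(u,w)=\sum_k B(u,e_k)\,B(e^k,w).
\end{equation}

\begin{definition}
A \emph{surface tangle} $T$ is a diagram on the boundary of a disjoint union $H$ of handlebodies. Each box has a distinguished interval and is declared an input or an output.
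A \emph{cut system} is a finite set of disjoint properly embedded discs that cut $H$ into balls. Their boundaries must avoid the boxes and be transverse to the strings.
\end{definition}

Fix a non-degenerate spherical planar algebra and a number $\zeta\neq0$.
Label the boxes of $T$ and choose a cut system.
Each cut leaves two new boxes, which we label by $e_k$ and $e^k$. Summing over the index $k$ of every cut, put
\begin{equation}\label{Equ:Z}
Z(T)=\zeta^{\chi(H)}\sum\ \prod_{\text{balls}} z .
\end{equation}
For an unlabelled tangle this is a multilinear form. We regard it as a map from inputs to outputs by means of the pairing $\zeta B$.

\begin{proposition}\label{Prop:extension}
The value \eqref{Equ:Z} does not depend on the cut system.
It is the only extension of $\zeta z$ that is multiplicative under disjoint union and turns the gluing of two boxes into contraction with respect to $\zeta B$.
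\end{proposition}

\begin{proof}
Adding a disjoint disc to a cut system does not change the value. Indeed, its boundary divides one sphere into two discs, and \eqref{Equ:cut} applies.

Let $\D$ and $\D'$ be cut systems in general position. We use induction on the number of components of their intersection.
If they are disjoint, compare both with their union.
Otherwise an innermost circle or an outermost arc of the intersection cuts off a subdisc $E$ of a disc of $\D'$, with interior disjoint from $\D$.
Let $D\in\D$ contain this circle or arc.
Surger $D$ along $E$, discard any sphere, and push the resulting one or two discs off $D$. Add them to $\D$.
Together with $D$ they cut off a ball lying on just one side of $D$, so we still have a cut system after deleting $D$.
It has the same value as $\D$ and meets $\D'$ in fewer components.

Multiplicativity is clear. For gluing, include the glued disc in the cut system and note that $\chi(H)$ drops by one.
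Conversely, these two rules force \eqref{Equ:Z}.
\end{proof}

\section{Jones-Wassermann subfactors}\label{Sec:JW}

\subsection{Graphic calculus}
Let $\C$ be an MTC over $\mathbb{C}$, with set of simple objects $\Irr$, duals $\overline X$ and quantum dimensions $d(X)$. Fix $\delta$ with $\delta^2=\sum_X d(X)^2$, positive if $\C$ is unitary.

\begin{notation}
For $\vec X\in\Irr^n$, put $d(\vec X)=\prod_i d(X_i)$ and $V(\vec X)=\hom(1,X_1\otimes\cdots\otimes X_n)$.
A vertex with outgoing colours $\vec X$ in cyclic order is labelled by a vector in $V(\vec X)$.
Its mirror image is labelled by a vector in $V(\vec X)^*=\hom(X_1\otimes\cdots\otimes X_n,1)$.
We write $\overline G$ for the mirror image of a planar graph $G$.
In a sum, $\xi$ and $\rho$ run over bases at the vertices concerned, and $\xi^*$, $\rho^*$ are the dual basis vectors.
\end{notation}

We use three standard facts \cite{Tur,BK}.

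First, a labelled ribbon graph $G$ in 3-space has a value $\langle G\rangle$ that is invariant under isotopy. The part of $G$ inside a ball can be replaced by the morphism it represents.

Second, let $\tau$ be a planar tree with external legs coloured $\vec U$. Colouring its internal edges by $\vec Y$ and labelling its vertices by $\xi$ gives a vector $\tau(\xi)\in V(\vec U)$, and
\begin{equation}\label{Equ:tree}
\mathrm{id}_{V(\vec U)}=\sum_{\vec Y,\,\xi} d(\vec Y)\ \tau(\xi)\otimes\overline{\tau}(\xi^*).
\end{equation}
For one internal edge this is semisimplicity, and the general case follows edge by edge.

Third, let $\delta S_X^Y$ be the value of the Hopf link. A ring coloured $X$ around a strand coloured $Y$ acts as the scalar $\delta S_X^Y/d(Y)$.
The matrix $S$ is symmetric, $S_1^X=d(X)/\delta$, and $S_{\overline X}^Y=S_X^{\overline Y}$.
By modularity, $S^2$ is the permutation $X\mapsto\overline X$.

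\subsection{The shaded planar algebra}
Consider a box with $2n$ marked points, $n\geq1$. Its intervals form two alternating families. To either family $I$ we attach the space
\[
A(I)=\bigoplus_{\vec X\in\Irr^{I}}V(\vec X)\otimes V(\vec X)^* .
\]
We draw $x=\alpha\otimes\alpha'$ as a \emph{star}, that is, a vertex $\alpha$ at the centre of the box with one leg through each interval of $I$. The mirror image of the star carries $\alpha'$.
Joining the two stars leg by leg gives a planar graph with two vertices, the \emph{dipole} of $x$.

Take a connected diagram on the sphere with at least one box, and a checkerboard shading $\sigma$ with $r$ shaded regions.
Label each box $b$ by a vector $x_b=\alpha_b\otimes\alpha_b'$ attached to its shaded intervals.
Place a vertex in each shaded region and join it to the legs entering that region. This gives a planar graph $G$. Define
\begin{equation}\label{Equ:z}
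z_\sigma(x)=\delta^{\,r}\sum_\rho\ \langle G;\alpha,\rho\rangle\,\langle \overline G;\alpha',\rho^*\rangle ,
\end{equation}
where $\rho$ labels the vertices in the regions.
A closed string has value $\delta$, a box without marked points carries a scalar, and $z_\sigma$ is multiplicative over components.

This is the shaded spherical planar algebra of the quantum double, or 2-interval Jones-Wassermann subfactor.
It is the graphic calculus of the Frobenius algebra $\bigoplus_X X\otimes X^{op}$ \cite{LR,Mug}, and it exists for any spherical fusion category.
Formula \eqref{Equ:z} is the rule for shaded regions in \cite[\S3]{Liu}, with a factor $(d(X)/\delta)^{1/2}$ for each leg absorbed into the labels.
The pairing $B_\sigma$ of two boxes is perfect: on each summand it is $\delta^n/d(\vec X)$ times the product of the natural pairings of the $\alpha$'s and of the $\alpha'$'s.

\subsection{The Fourier transform}\label{Sec:cages}
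Choose one alternating family of intervals of a box and call them its \emph{feet}. Call the others its \emph{sides}.
We view the sphere as the boundary of a ball lying below it.

\begin{definition}
Let $x=\alpha\otimes\alpha'\in A(\text{feet})$. Thicken the box to a thin pillow, and draw the dipole of $x$ flat on the surface of the pillow.
The star $\alpha$ lies on the lower face, oriented like the sphere. The star $\alpha'$ lies on the upper face, and the strands pass through the feet. We call this the \emph{cage} of $x$.

Put a vertex $\xi\in V(\vec Y)$ inside the cage, with its legs leaving through the sides. The whole picture is a vector $K_x\xi\in V(\vec Y)$. Define
\begin{equation}\label{Equ:Phi}
\Phi x=\delta^{1-n}\sum_{\vec Y,\,\xi}d(\vec Y)\ K_x\xi\otimes\xi^*\ \in A(\text{sides}).
\end{equation}
\end{definition}

No distinguished interval is used, and $\Phi$ is defined on both families.
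In the unitary case, the entries of $\Phi$ in orthonormal bases are $\delta^{1-n}(d(\vec X)d(\vec Y))^{1/2}$ times the value of two interlaced dipoles.
This is the pairing $LL$ by which Liu and Xu define the string Fourier transform \cite[\S2]{LiuXu}.

For $n=2$, let $\epsilon_X$ be the label whose star and mirror star are plain chords coloured $X$.
Its cage is a ring around the chord coloured $Y$, and $\sum_\xi\xi\otimes\xi^*=\epsilon_Y/d(Y)$. Hence
\begin{equation}\label{Equ:S}
\Phi\,\epsilon_X=\sum_Y S_X^Y\,\epsilon_Y .
\end{equation}
The chord of $\epsilon_Y$ is oriented by a quarter turn of the chord of $\epsilon_X$. We fix the sense of all quarter turns so that the Hopf link here is the one defining $S_X^Y$. The other sense gives $S^{-1}$, as does reversing the braiding.

Put $\omega=\sum_X S_1^X\epsilon_X=\delta^{-1}\sum_X d(X)\epsilon_X$. By the formula for $S^2$,
\begin{equation}\label{Equ:omega}
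\Phi\,\omega=\epsilon_1 .
\end{equation}
This is the only use of modularity in the proof of \eqref{Equ:main}.

\section{Modular self-duality}\label{Sec:self-duality}

\begin{notation}
Given a diagram on the sphere, choose feet for each box $b$ arbitrarily, and a vector $x_b\in A(\text{feet})$.
For a shading $\sigma$, let $x_b^\sigma=x_b$ if the feet of $b$ are shaded, and $x_b^\sigma=\Phi x_b$ if they are not.
Let $\osig$ be the opposite shading.
\end{notation}

\subsection{Meanders}
We call the diagram a \emph{meander} if its strings and feet together form a single closed curve.
A shading then shades one of the two discs bounded by this curve.
Call a box \emph{black} if it lies in the shaded disc, and \emph{white} otherwise.
A white box has shaded feet, and a black box has shaded sides.

\begin{lemma}[Folding]\label{Lem:fold}
For a meander, $z_\sigma(x^\sigma)=z_{\osig}(x^{\osig})$.
\end{lemma}

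\begin{figure}[ht]
\begin{tikzpicture}[scale=.9, every node/.style={font=\small}]
\fill[blue!12] (0,0) rectangle (1.5,-1.5);
\draw[thick] (-1.5,0)--(1.5,0);
\draw[thick,red] (0,-1.5)--(0,1.5);
\draw[dashed] (0,0)--(1.5,-1.5);
\fill (0,0) circle (.06);
\node at (1.1,-.45) {$Q$};
\node[right] at (1.5,0) {white $\alpha$};
\node[left] at (-1.5,0) {white $\alpha'$};
\node[below] at (0,-1.5) {black $\alpha$};
\node[above] at (0,1.5) {black $\alpha'$};
\draw[->] (3.6,0)--(4.4,0);
\begin{scope}[shift={(7.4,0)}]
\draw[thick] (-2,0)--(1.5,0);
\draw[thick,red] (-1.7,.4)--(-.4,.4) arc (90:-90:.4)--(-1.7,-.4);
\fill (0,0) circle (.06);
\node[left] at (-2,0) {$\tau$};
\node[right] at (1.5,0) {white $\alpha$};
\node[below] at (-1,-.4) {black $\alpha$};
\node[above] at (-1,.4) {black $\alpha'$};
\end{scope}
\end{tikzpicture}
\caption{The four pages, seen along the binding. On the left is $L$, with the axis of the half turn dashed. On the right, the black dipoles have become cages around vertices of $\tau$.}\label{Fig:book}
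\end{figure}

\begin{proof}
By linearity, assume $x_b=\alpha_b\otimes\alpha'_b$.
A horizontal and a vertical plane in $\mathbb{R}^3$ meet in a line, the \emph{binding}. They form four pages, which we call east, south, west and north; see Fig.~\ref{Fig:book}.
Let $Q$ be the quadrant between the east and south pages.
Identify the oriented sphere with $\partial Q\cup\{\infty\}$, so that the curve is the binding, $\infty$ lies on a string, and the shaded disc is the south page.

Each star $\alpha_b$ now lies in a face of $Q$ and has its feet on the binding.
Complete it to its dipole by drawing the mirror star $\alpha'_b$ in the opposite page. The dipole lies flat in the plane of that face and takes its orientation from the face.
The dipoles are disjoint, since their feet are. Let $L$ be their union. We claim that
\begin{equation}\label{Equ:fold}
z_\sigma(x^\sigma)=\delta\,\langle L\rangle .
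\end{equation}
The half turn about the diagonal of $Q$ preserves $Q$ and its orientation, and exchanges its two faces.
So it carries $L$ to a graph built by the same rule for $\osig$. Thus the claim proves the lemma.

Let $G$ be the graph in \eqref{Equ:z}, and let $\tau$ be its part in the shaded disc.
The vertices of $\tau$ are the black boxes and the shaded regions. Its internal edges cross the sides of the black boxes, and its external legs end at the white feet.
The sides are disjoint chords of a disc, so $\tau$ is a tree. If the black box $b$ has $n_b$ sides, counting edges and vertices gives
\begin{equation}\label{Equ:r}
r=1+\sum_{b\text{ black}}(n_b-1).
\end{equation}

Copy $\tau$ and the outlines of the black boxes to the west page, by rotating the south page about the binding.
The white mirror stars in the west page together form one vector with the same external legs as $\tau$.
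Expand this vector by \eqref{Equ:tree}, writing $\xi$ for the labels at the black boxes and $\rho$ for those at the regions.
The mirror tree and the mirror stars make up $\overline G$, so the coefficient of $\tau(\xi,\rho)$ is
\[
d(\vec Y)\,\langle\overline G;\alpha',\xi^*,\rho^*\rangle .
\]
In the corresponding term, the horizontal plane contains $\tau$ joined to the white stars, which is $G$. The vertical plane still contains the black dipoles.

Now close the south and north pages towards the west page.
The black dipoles meet the horizontal plane only at their feet, which stay fixed and miss $G$, so this is an isotopy.
At the end, each black dipole has its star just below its own box and its mirror star just above it, joined through the feet.
It has become the cage of $x_b$ around the vertex $\xi_b$. Therefore
\[
\langle L\rangle=\sum_{\vec Y,\,\xi,\,\rho} d(\vec Y)\ \langle G;\alpha,K_x\xi,\rho\rangle\ \langle\overline G;\alpha',\xi^*,\rho^*\rangle ,
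\]
where $\alpha$ and $\alpha'$ refer to the white boxes.
Each internal edge of $\tau$ belongs to exactly one black box.
By \eqref{Equ:Phi}, the sum over $\vec Y$ and $\xi$ therefore labels each black box by $\delta^{n_b-1}\Phi x_b$.
By \eqref{Equ:z} and \eqref{Equ:r}, the right side is $\delta^{r-1}\delta^{-r}z_\sigma(x^\sigma)$. This proves \eqref{Equ:fold}.
\end{proof}

\subsection{General diagrams}

\begin{theorem}\label{Thm:self-duality}
For every diagram on the sphere and every choice of feet, $z_\sigma(x^\sigma)=z_{\osig}(x^{\osig})$. Moreover $\Phi^2=\mathrm{id}$.
\end{theorem}

\begin{proof}
By multiplicativity, assume that the diagram is connected and has a box.
Its strings and feet form disjoint closed curves, and we use induction on their number.
The case of one curve is Lemma \ref{Lem:fold}.

If there are several curves, then by connectedness some box has two consecutive feet on different curves.
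The side between these feet ends on two strings, one from each curve, and both border the region $R$ next to that side.
Pinch the two strings together across $R$, and put a new box with four marked points at the pinch.
The region $R$ is a disc, so it is divided into two halves.
Take as feet of the new box the intervals facing these halves, and give it the vector $\omega$.
The new feet join the two curves into one.

It remains to see that the value is unchanged, for both shadings.
If $R$ is shaded, the new box is labelled $\omega$. The extra shaded region contributes $\delta$, and the vertex of $R$ is split into two vertices joined by an edge of colour $X$ and weight $\delta^{-1}d(X)$. By \eqref{Equ:tree}, the value is the same.
If $R$ is unshaded, the new box is labelled $\Phi\omega=\epsilon_1$. This only adds to $G$ an edge of colour $1$, so the value is again the same.

For the last assertion, take two boxes joined by parallel strings, with labels $x$ and $y$ for $\sigma$.
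Apply the first assertion with the $\sigma$-shaded intervals as feet. Then apply it again with the feet of the first box switched, giving that box the vector $\Phi x$. We get
\[
B_\sigma(x,y)=B_{\osig}(\Phi x,\Phi y)=B_\sigma(\Phi^2x,y).
\]
Since $B_\sigma$ is perfect, $\Phi^2x=x$.
\end{proof}

For a box $b$ with a positive even number of marked points, let $\SA(b)$ be the space of pairs $\{x,\Phi x\}$, with one member for each shading of $b$.
Let $\SA(b)$ be $\mathbb{C}$ if there are no marked points, and $0$ if their number is odd.

\begin{corollary}\label{Cor:unshaded}
The spaces $\SA(b)$, with the value $z=z_\sigma=z_{\osig}$, form a non-degenerate spherical planar algebra without shading.
\end{corollary}

\begin{proof}
The two values agree by Theorem \ref{Thm:self-duality}, and the pairing is $B_\sigma$.
The part of a diagram inside a disc determines labels $u_\sigma$ and $u_{\osig}$ for the two shadings.
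Closing it with a box $y$, we find
$B_{\osig}(u_{\osig},\Phi y)=B_\sigma(u_\sigma,y)=B_{\osig}(\Phi u_\sigma,\Phi y)$.
Hence $u_{\osig}=\Phi u_\sigma$, and the part can be replaced by one vector of $\SA(b)$.
\end{proof}

\section{Fourier duality}\label{Sec:Fourier duality}

By Corollary \ref{Cor:unshaded} and Proposition \ref{Prop:extension}, the partition function $Z$ is defined on all surface tangles, including those that admit no shading.

\begin{notation}
Let $\SA_4$ be the space of a box with four marked points and a distinguished interval.
Let $|X\rangle\in\SA_4$ be the vector whose label is $\delta^{-1}\epsilon_X$ when the distinguished interval is unshaded, with the chord running along that interval.
These vectors form the basis of 1-quons, written $d(X)^{-1}1_{X\otimes X^{op}}$ in \cite{Liu}.
Let $\FS$ be the annular tangle that moves the distinguished interval by a quarter turn. Let $\vec{\FS}\,T$ be the result of gluing it to every output of $T$.
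\end{notation}

\begin{theorem}[Fourier duality]\label{Thm:main}
Let $\C$ be an MTC and $\zeta\neq0$. Let $T$ be a surface tangle of any genus with $n$ boxes, all outputs with four marked points. Then
\[
Z(\vec{\FS}\,T)=S^{\otimes n}\,Z(T).
\]
\end{theorem}

\begin{proof}
Moving the distinguished interval by one step exchanges the shading used to define the basis, and turns the chord by a quarter turn.
The labels of a vector for the two shadings are related by $\Phi$.
So \eqref{Equ:S} says that $\FS|X\rangle=\sum_Y S_X^Y|Y\rangle$.
The statement follows from the gluing rule of Proposition \ref{Prop:extension}.
\end{proof}

The same proof allows further boxes with fixed labels. If $T$ also has inputs, turning all the boxes conjugates $Z(T)$ by tensor powers of $S$.

Let $\Gamma$ be an oriented graph on the boundary of a handlebody.
Its tangle $T_\Gamma$ has an output box on each edge, with the distinguished interval running along the edge, and a string in each corner between consecutive edges.
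The regions of $T_\Gamma$ correspond to the vertices and the faces of $\Gamma$.
Suppose that all faces are discs, and orient the dual graph $\hat\Gamma$ by a quarter turn.
Then $\vec{\FS}\,T_\Gamma=T_{\hat\Gamma}$, and we obtain the following.

\begin{corollary}[Graph duality]
If the faces of $\Gamma$ are discs, then $Z(T_{\hat\Gamma})=\vec S\,Z(T_\Gamma)$. In particular this holds for every connected graph on the sphere.
\end{corollary}

To write this in coordinates on the sphere, let $\Gamma$ have $v$ vertices and $f$ faces, and put
\[
W_\Gamma(\vec X)=\sum_\rho\langle\Gamma;\rho\rangle\langle\overline\Gamma;\rho^*\rangle
\]
for an edge colouring $\vec X$. In the unitary case this is the sum of $|\langle\Gamma;\rho\rangle|^2$ over orthonormal bases.
Label the boxes of $T_{\hat\Gamma}$ by $\epsilon_{X_e}$ and evaluate with both shadings. By \eqref{Equ:z} and \eqref{Equ:S},
\begin{equation}\label{Equ:graph}
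W_{\hat\Gamma}(\vec X)=\delta^{\,v-f}\sum_{\vec Y}\Big(\prod_e S_{X_e}^{Y_e}\Big)W_\Gamma(\vec Y).
\end{equation}
Since $W$ does not involve the braiding, \eqref{Equ:graph} holds for both senses of the quarter turn.

\begin{remark}
For graphs the proof needs no extra boxes.
Choose a spanning tree of $\Gamma$, and let its edges be the black boxes. The boundary of a neighbourhood of the tree is a single curve, so we have a meander, and $L$ is a link with one unknot for each edge.
By \eqref{Equ:fold}, this link computes the transform of $W_\Gamma$ in the colours of the tree. It also computes the transform of $W_{\hat\Gamma}$ in the colours of the complementary tree.
Inverting the second transform gives \eqref{Equ:graph}.
\end{remark}

Take the wheel with $n\geq2$ spokes. Number the rim edges $1,\dots,n$ anticlockwise and orient them in that direction. Let spoke $n+i$ point from the hub to the start of rim edge $i$.
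Write $W_n(X_1,\dots,X_n;X_{n+1},\dots,X_{2n})$ for its function $W$. Then $W_3$ is the squared $6j$-symbol.

\begin{corollary}[$6j$-symbol and wheel self-duality]
\[
W_n(X_{2n},\dots,X_{n+1};\overline{X_n},\dots,\overline{X_1})
=\sum_{\vec Y\in\Irr^{2n}}\Big(\prod_{k=1}^{2n}S_{X_k}^{Y_k}\Big)W_n(Y_1,\dots,Y_n;Y_{n+1},\dots,Y_{2n}).
\]
\end{corollary}

\begin{proof}
Here $v=f=n+1$. The dual graph is a wheel, with rim and spokes exchanged.
Seen from its hub, the cyclic order is reversed. If we turn the edges clockwise, its rim runs anticlockwise and its spokes point inwards. Now apply \eqref{Equ:graph}.
\end{proof}

Finally, for $\vec X\in\Irr^n$ put
$\dim(\vec X,g)=\sum_{\vec U\in\Irr^g}\dim V(\vec X,U_1,\overline{U_1},\dots,U_g,\overline{U_g})$.

\begin{corollary}[Verlinde formula \cite{Ver,MS}]
For $n,g\geq0$,
\[
\dim(\vec X,g)=\sum_{Y\in\Irr}\Big(\prod_{i=1}^nS_{X_i}^Y\Big)(S_1^Y)^{2-n-2g}.
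\]
\end{corollary}

\begin{proof}
The case $n=g=0$ is the definition of $\delta$. Otherwise let $\Gamma$ be the cycle with $m=n+2g$ edges.
Then $W_\Gamma$ is $d(Y)^{2-m}$ if all colours equal $Y$, and is zero otherwise.
The dual graph has two vertices and $m$ parallel edges, so $W_{\hat\Gamma}=\dim V$.
Thus \eqref{Equ:graph} is the formula for genus $0$ with $m$ colours.
Take the last $2g$ colours to be $U_1,\overline{U_1},\dots,U_g,\overline{U_g}$, and use $\sum_U S_U^YS_{\overline U}^Y=1$.
\end{proof}

\end{document}
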